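# Convergence of heat-kernel forms on the moduli space of ribbon graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costello attached to a Calabi–Yau elliptic space an open topological conformal field theory (TCFT), given by differential forms on the moduli space of metric ribbon graphs. He left their integrals formal. For topological–holomorphic elliptic spaces, we prove that the forms extend smoothly to a compactification whenever a tensor determined by the metric is parallel. With at most two topological directions, this condition is also necessary. In particular, the amplitudes of holomorphic Chern–Simons theory on a vector bundle converge if and only if the metric is Kähler. On every compact complex manifold with a holomorphic volume form, a torsion correction gives cohomologous forms that do converge. We also determine the curvature factor in the boundary values, and show that Costello's Yang–Mills and $G_2$ examples diverge.

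## 1. Introduction

### 1.1 The problem

Let $(M,\mathcal A,Q,\mathrm{Tr})$ be a Calabi–Yau elliptic space with a compatible metric, in the sense of [C]. We take $M$ closed and connected, of dimension $d$. Put $H=[Q,Q^\dagger]$ and
$$P_t=\exp(-tH-dt\,Q^\dagger).$$
Let $\gamma$ be a ribbon graph with incoming and outgoing external vertices. Place the kernel of $P_{t_e}$ on each edge $e$ and a smooth input $f$ at the incoming vertices. Then apply the trace of the product at every vertex that is not outgoing.

The result is a differential form $K_\gamma(f)$ on $\mathrm{Met}(\gamma)$. This is the space of lengths $t_e\ge0$ for which every circuit, and every path joining two outgoing vertices, has positive length. The main theorem of [C] says that integrating these forms over compact chains defines a symmetric monoidal functor, that is, an open TCFT.

If $\gamma$ has no outgoing vertices, set the external lengths to zero and integrate over all internal lengths. We call the result the *amplitude* $I_\gamma(f)$. Amplitudes are the terms of the Chern–Simons partition function. Costello's identity between that function and an integral over moduli space is only formal, because the forms may be singular when a circuit shrinks.

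### 1.2 Previous results

* Axelrod–Singer [AS] and Kontsevich [K] proved that ordinary Chern–Simons theory is finite, using configuration spaces.
* Hamilton [H] extended Costello's forms to a compactification when $\mathcal A$ is finite dimensional.
* Wang [W] proved finiteness on flat $\mathbb C^n$ by compactifying the space of edge lengths. Wang–Williams [WW] treated flat $\mathbb R^m\times\mathbb C^n$ and proved that anomalies vanish there for $m\ge2$. See also Balduf–Gaiotto [BG]. Balduf–Hu [BH] identified the form for flat $\mathbb R$ with a Pfaffian.
* Wang–Yan [WY1, WY2] proved convergence, and smooth extension to a partial compactification, for holomorphic theories on closed **real-analytic Kähler** manifolds. This is the strongest result on curved manifolds that I know.

### 1.3 Results

Let $V\subset T_{\mathbb C}M$ be an involutive subbundle with $V+\overline V=T_{\mathbb C}M$. By the complex Frobenius theorem, $M$ is locally $\mathbb R^m\times\mathbb C^n$ with $V=\langle\partial_x,\partial_{\bar z}\rangle$. Thus $d=m+2n$, and $V$ has rank $r=m+n$. The $\mathbb R^m$ directions form a foliation.

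Suppose that $M$ is oriented and that $\Lambda^nV^\perp$ has a closed, nowhere vanishing section $\Omega$. Let $W$ be a bounded complex of vector bundles with flat $V$-connections. Put
$$B=\mathrm{End}\,W,\qquad \mathcal A=\Gamma(\Lambda V^*\otimes B),\qquad \mathrm{Tr}(a)=\int_M\Omega\wedge\mathrm{str}(a).$$
We call this a *topological–holomorphic* elliptic space. The cases $n=0$ and $m=0$ are Costello's Chern–Simons and holomorphic Chern–Simons examples.

Choose any smooth Hermitian metrics on $V$ and $W$, and call the first one $h$. Together with the density $|\Omega\wedge\theta^1\cdots\theta^r|$, for a unitary coframe $\theta^c$ of $V$, they give a compatible metric on $\mathcal A$, as in those examples.

Define a Riemannian metric $g$ by $|\xi|_g=\big|\xi|_V\big|_h$ for real covectors $\xi$. Let $\beta:V\to T_{\mathbb C}M$ be the inclusion, and put
$$A=\beta\beta^*\in\mathrm{End}(T_{\mathbb C}M).$$
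Then $A\ge0$, its image is $V$, and $A+\overline A=2$. On a complex manifold $A=1+iJ$.

Section 2 defines a manifold with corners $\widehat{\mathrm{Met}}(\gamma)$, which contains $\mathrm{Met}(\gamma)$ as a dense open subset. In it, circuits may shrink to zero and edges may be infinite. It is compact when $\gamma$ has no outgoing vertices.

**Theorem 1.** *For a topological–holomorphic elliptic space, consider the following conditions.*

* *(a) $A$ is parallel for the Levi-Civita connection of $g$.*
* *(b) Every $K_\gamma(f)$ extends smoothly to $\widehat{\mathrm{Met}}(\gamma)$.*
* *(c) Every amplitude converges absolutely.*
* *(d) Every amplitude of a trivalent one-loop graph converges absolutely.*

*Then (a)⇒(b)⇒(c)⇒(d). If $m\le2$ and $W$ has nonzero superrank, all four conditions are equivalent. In particular, for a nonzero holomorphic vector bundle they hold if and only if the metric is Kähler.*

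Condition (a) holds for all smooth local products of a Riemannian manifold and a Kähler manifold. So sufficiency removes real analyticity from the extension theorem of [WY2], and flatness from the finiteness theorem of [WW].

I know of no earlier converse. Torsion is known to disturb the local index theorem, but that theorem survives when the Hermitian form is $\partial\bar\partial$-closed [B]. Convergence of amplitudes requires the form to be closed.

**Corollary 2.** *Under (a), Costello's functor extends to the symmetric monoidal category of chains on the finite-length parts of the spaces $\widehat{\mathrm{Met}}(\gamma)$. For odd trace, his cut-off partition function converges coefficientwise. His formula for it as an integral over moduli space then holds with absolutely convergent integrals.*

The divergence for non-Kähler metrics can be removed by a homotopy.

**Theorem 3.** *Let $m=0$ and let $h$ be any Hermitian metric. There is an edge operator $P'_t$, equal to $P_t$ for $t\ge2$, whose graph forms $K'_\gamma(f)$ all extend smoothly to $\widehat{\mathrm{Met}}(\gamma)$. On the uncompactified moduli space, they define a chain map into twisted cellular forms that is chain homotopic to Costello's map $K$.*

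This includes manifolds that admit no Kähler metric.

The faces $F_S$ on which circuits shrink are indexed by subgraphs $S$ that are 2-connected or single loops. Write $\ell=b_1(S)\ge1$.

**Theorem 4.** *Suppose $(M,V,h)$ is locally the product of a Riemannian $m$-manifold and a Kähler manifold, with $m\ge2$. Then the pull-back of $K_\gamma(f)$ to $F_S$ vanishes unless $m$ is even and $\ell=1$. In that remaining case, it vanishes if the Euler form of the leaves is zero.*

*Consequently, if $m$ is odd or that Euler form is zero, there is no anomaly:*
$$I_\gamma(Qf)=\sum_e\pm I_{\gamma,e}(f)+\sum_{e\text{ not a loop}}\pm I_{\gamma/e}(f).\tag{1}$$
*Here $e$ runs over internal edges, and $I_{\gamma,e}$ has the harmonic projector on $e$.*

This extends the anomaly vanishing of [WW] to curved manifolds. The last result settles the other two families of examples in [C].

**Proposition 5.** *For Costello's Yang–Mills and $G_2$ elliptic spaces, with the metrics induced by the Riemannian or $G_2$ structure, some one-loop amplitude with two legs is not absolutely convergent.*

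**Scope.** I do not claim necessity in Theorem 1 for $m\ge3$. The inputs that exhibit divergence are smooth, but need not be harmonic. The forms $K'$ are not claimed to satisfy Costello's strict gluing law.

**Methods.** The spanning-tree argument of §2 goes back to Hepp and Speer, and was used on manifolds by Dang–Zhang [DZ]. The filtration of §3 is a version of Getzler's [Ge], whose rescaling Wang–Yan applied to Kähler propagators. The Gaussian calculation of §6 follows Mathai–Quillen [MQ].

## 2. Reduction to a single scale

This section applies to every Calabi–Yau elliptic space.

### 2.1 The compactification

A *block* is a nonempty set $S$ of edges such that any two distinct edges of $S$ lie on a circuit contained in $S$. Two blocks sharing an edge have a block as their union. A block is *cyclic* if it contains a circuit. The other blocks are single non-loop edges.

Let $E$ be the edge set. Blow up $[0,\infty)^E$ along the faces $\{t_e=0\text{ for }e\in S\}$, for all cyclic blocks $S$, largest first. This is the nonnegative part of a wonderful model [DP]. Equivalently, it is the closure of $(0,\infty)^E$ in $[0,\infty)^E\times\prod_S\Delta^S$, where the simplex $\Delta^S$ records the ratios of the lengths in $S$.

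The standard charts are as follows. Order the edges as $e_1,\dots,e_N$. Let $S_j$ be the largest block in $\{e_1,\dots,e_j\}$ containing $e_j$, and put
$$t_e=\prod_{j:\,e\in S_j}\tau_j,\qquad\tau_j\ge0.$$
If $e_j\in S_k$, then $S_j\subset S_k$. Hence
$$t_e/t_{e_j}\text{ is a monomial in the }\tau_k\text{ with nonnegative exponents, for }e\in S_j.\tag{2}$$

For cyclic $S_j$, we use $\rho_j=\sqrt{\tau_j}$ as the smooth coordinate. We adjoin $t_e=\infty$, with coordinate $1/t_e$. Finally, we delete the points where a path between two outgoing vertices has length zero. The result is $\widehat{\mathrm{Met}}(\gamma)$.

Each block $S$ gives a boundary hypersurface $F_S$. Near an interior point of a cyclic $F_S$, we have $t_e=\rho^2u_e$ for $e\in S$, with $u$ in the open simplex. All other lengths are positive and finite there.

### 2.2 The heat expansion

We use the following classical facts [Gr; Gi, Ch. 1], which also hold in smooth families. Let $\Delta$ be a second-order operator with positive definite Hermitian principal symbol. Off the diagonal, its heat kernel is smooth for $t\ge0$ and vanishes to infinite order at $t=0$. In a chart, with $y=q-q'$, the kernel has an expansion
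$$\sum_{k\ge0}t^{(k-d)/2}\phi_k(q,y/\sqrt t).$$
Each $\phi_k$ is smooth, and Schwartz in its second variable. After sufficiently many terms, the remainder is as differentiable as desired on $t\ge0$, and vanishes to any prescribed order at $t=0$. The terms are the inverse Fourier transforms of the parabolically homogeneous terms of the formal solution of
$$\partial_tp+\Delta(q,\partial_q+\xi)p=0,\qquad p|_{t=0}=1,\qquad\xi\in i\mathbb R^d.\tag{3}$$

Thus, after a cutoff in the chart, the kernel is
$$s^{-d}\phi(s,q,y/s),\qquad s=\sqrt t.\tag{4}$$
Here $\phi$ is smooth for $s\ge0$, and all its derivatives decrease rapidly in the last variable.

These facts apply to $\exp(-t\Delta-dt\,G)$ for any odd first-order operator $G$. Indeed, treat $\epsilon=dt/t$ as an odd constant and take the heat kernel of $\Delta+\epsilon G$. In the next lemma, the edge operator may be any one that has this form for small $t$ and a smooth kernel for $t\in(0,\infty]$. Costello's $P_t$ qualifies, because it tends exponentially in $C^\infty$ to the harmonic projector.

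**Lemma 6.** *The form $K_\gamma(f)$ is smooth on $\widehat{\mathrm{Met}}(\gamma)$ apart from poles of finite order along the cyclic faces.*

*Proof.* By a partition of unity, work near one point of a chart of $\widehat{\mathrm{Met}}(\gamma)$ and near one configuration of the vertices in $M$. Let $Z$ be the set of edges that have zero length and coincident endpoints there. All other edges carry smooth kernels.

Build a spanning forest $T$ of $Z$ by taking the edges in order and skipping those that close a circuit. If $e_j\in Z\setminus T$, the circuit it closes lies in $S_j$. By (2), $s_e/s_{e_j}$ is a monomial in the $\sqrt{\tau_k}$ for every $e$ on that circuit.

Each component of $T$ contains at most one outgoing vertex. Choose it as the root if it exists, and otherwise choose any root. Replace the non-root positions by the variables $y_e/s_e$, $e\in T$. The vertex positions, and the quantities $y_e/s_e$ for all $e\in Z$, are linear in these variables and the root positions. The coefficients are polynomial in the $\sqrt{\tau_k}$.

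By (4), each coefficient of the integrand is a smooth function divided by a monomial in the $\sqrt{\tau_k}$. The tree edges make that function and all its derivatives rapidly decreasing in the new variables. So the integral has poles of finite order in the $\sqrt{\tau_k}$.

Near an interior point of a non-cyclic face $F_{\{e\}}$, the form is smooth in $t_e$, since heat operators act on smooth sections smoothly in $t\ge0$. The negative and odd Laurent coefficients in the corresponding $\sqrt{\tau_k}$ therefore vanish on a dense set, and hence everywhere. Whitney's theorem on even functions gives smoothness in $\tau_k$. ∎

The same density argument gives our reduction: **to prove smoothness, it suffices to exclude poles at interior points of each cyclic face.** In doing so, we may pair the outputs with smooth test sections.

## 3. A cancellation theorem

From now until §8, the elliptic space is topological–holomorphic.

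A *weighted chart* consists of coordinates $q^1,\dots,q^d$ and constants $a_j\in[0,2]$ such that
$$V=\langle\partial_j:a_j>0\rangle,\qquad g^{jk}\equiv0\ \text{ unless }a_j+a_k=2.\tag{5}$$
The $q^j$ may be constant complex linear combinations of real coordinates, such as $x,z,\bar z$. Nondegeneracy of $g$ gives $\sum a_j=d$.

For $a_j>0$, put $\theta^j=dq^j|_V$ and $\iota_j=\partial/\partial\theta^j$. After trivialising $B$, elements of $\mathcal A$ are vector-valued functions of $(q,\theta)$.

Write differential operators as sums of terms $c(q,\theta)\iota^I\partial^\alpha$, with $c$ valued in $\mathrm{End}\,B$. The *symbol* is obtained by replacing $\iota_j$ by an odd variable $\eta_j$, and $\partial_j$ by $\xi_j$. Assign weights
$$\mathrm{wt}(\xi_j)=\mathrm{wt}(\eta_j)=-a_j,\qquad \mathrm{wt}(t)=\mathrm{wt}(dt)=2,\qquad\mathrm{wt}(c)=0.$$

Call an odd operator $G$ *admissible* if every point has a weighted chart in which
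$$G=-\sum a_jg^{jk}\iota_j\partial_k+(\text{terms without derivatives, of weight}\ge-2).\tag{6}$$
By (5), the leading term of $[Q,G]$ is then $-\sum g^{jk}\partial_j\partial_k$.

Let $\kappa$ be the odd, weight-preserving derivation on symbols given by
$$\kappa=2t\frac{\partial}{\partial(dt)}-\sum a_j\eta_j\frac{\partial}{\partial\xi_j}.$$

**Lemma 7.** *Let $G$ be admissible. Let $p$ be the symbol of $\exp(-t[Q,G]-dt\,G)$, regarded as a formal power series in $t$. Every term of $p$ has weight $\ge0$, and the weight-zero part $p_0$ satisfies $\kappa p_0=0$.*

*Proof.* Restoring normal order in a product only deletes factors $\xi_j$ or $\eta_j$, so it cannot lower weight. The weight-preserving part of composition is
$$u\star v=\sum_\alpha\frac1{\alpha!}(\partial_\xi^\alpha u)(\partial_q^\alpha v),\tag{7}$$
where $\alpha$ involves only indices with $a_j=0$. The operator $\kappa$ commutes with $\partial_\xi$ and $\partial_q$, so it is a derivation of $\star$.

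Write $Q=Q_0+Q_1$, where $Q_0=\sum\theta^j\partial_j$ and $Q_1$ has the form $c(q,\theta)$. On symbols, $dt\,\partial_t+[Q_0,\cdot\,]$ acts as the weight-preserving derivation
$$D=dt\,\partial_t+\sum_{a_j>0}\left(\theta^j\partial_{q^j}+\xi_j\partial_{\eta_j}\right).$$
Let $G_0$ be the part of weight $-2$ of the symbol of $G$. Then $t[Q,G]+dt\,G$ has weight $\ge0$, and its weight-zero part is
$$X=D(tG_0)+t[Q_1,G_0]_\star.$$
Thus $p$ has weight $\ge0$, and $p_0=\exp_\star(-X)$.

Checking on generators shows that $D\kappa+\kappa D$ is multiplication by the weight. Also $\kappa Q_1=0$, and
$$\kappa G_0=-\sum a_ja_kg^{jk}\eta_j\eta_k=0.$$
Since $tG_0$ has weight zero, it follows that $\kappa X=0$. Hence $\kappa p_0=0$. ∎

**Proposition 8.** *Suppose an edge operator equals $\exp(-t[Q,G]-dt\,G)$ for small $t$, with $G$ admissible, and has a smooth kernel for $t\in(0,\infty]$. Then all its graph forms extend smoothly to $\widehat{\mathrm{Met}}(\gamma)$.*

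*Proof.* **Step 1: the kernel.** The principal symbol is scalar, so the solution of (3) is $e^{tg(\xi,\xi)}\sum b_k$. Here $b_k$ is a polynomial of degree $k$ when $t$ and $dt$ have degree $2$ and $\xi$ has degree $-1$. The sum converges $t$-adically. By uniqueness of power-series solutions of (3), this solution is the series $p$ of Lemma 7. The exponent $tg(\xi,\xi)$ has weight zero, so each $b_k$ has weight $\ge0$.

Put $y=q-q'$ and $\psi=\theta-\theta'$. The symbol $c\,\eta^I\xi^\alpha e^{tg(\xi,\xi)}$ has kernel $c\,\partial_\psi^I\partial_y^\alpha\mathcal G$, where
$$\mathcal G=\mathrm{const}\cdot\sqrt{\det g_q}\;t^{-d/2}e^{-g_q(y,y)/4t}\prod_{a_j>0}\psi^j.$$
Give $y^j$ and $\psi^j$ weight $a_j$. Since $\sum a_j=d$, the function $\mathcal G$ has weight zero. So every term of the kernel expansion has weight $\ge0$. By Fourier transformation of Lemma 7, its weight-zero part is killed by
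$$2t\,\partial/\partial(dt)+\sum a_jy^j\,\partial/\partial\psi^j.\tag{8}$$

**Step 2: expansion at a face.** Work at an interior point of a cyclic face $F_S$. Up to an error vanishing to infinite order in $\rho$, we may localise so that all vertices of $S$ lie in one weighted chart.

The product in $\mathcal A$ is pointwise in $(q,\theta)$, and the trace is a Berezin integral with a smooth coefficient. So all half-edges at a vertex $v$ share one variable $(q_v,\theta_v)$.

Choose a root of $S$, with coordinates $(q,\theta)$. Write the other vertices of $S$, say $N$ in number, as $(q+Y_v,\theta+\Psi_v)$. The form is
$$\int dq\,d\theta\int dY\,d\Psi\ \Big\langle\Phi,\prod_{e\in S}P_e\Big\rangle.$$
Here $P_e$ is the kernel on $e$. The factor $\Phi$ collects everything else, and is smooth and compactly supported.

Insert the kernel expansions. Then Taylor expand $\Phi$, the coefficients $c$ and the metrics $g_{q_v}$ about $(q,\theta)$. The substitution $Y=\rho Y'$, together with (4), shows that termwise integration gives the asymptotic expansion in $\rho$. Only finitely many terms contribute at each order.

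Each term is the product of:

* a smooth coefficient independent of $Y$, $\Psi$ and the lengths in $S$;
* the Gaussian $\exp\big(-\sum_{e\in S}g_q(y_e,y_e)/4t_e\big)$;
* a monomial in $t_e^{\pm1/2},dt_e,Y,\Psi$, of some weight $\nu$.

We have $\nu\ge0$. Indeed, $Y^j$ and $\Psi^j$ have weight $a_j\ge0$, and the vanishing in (5) holds for all derivatives of $g$ as well.

**Step 3: integration preserves weight.** The Berezin integral over $\Psi$ removes weight $dN$. The Gaussian normalisation is homogeneous of degree $dN/2$ in $t$, and so restores that weight. A Wick contraction of $Y_v^j$ with $Y_w^k$ gives $g^{jk}$ times a function homogeneous of degree one in $t$. By (5), it either vanishes or preserves weight.

A nonzero integrated term is therefore homogeneous of degree $\nu$ in $\rho$, and $\nu$ is an integer. It has the form
$$\rho^\nu\Big(\omega_1+\frac{d\rho}\rho\wedge\omega_2\Big),$$
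with $\omega_1,\omega_2$ independent of $\rho$ and $d\rho$. It is smooth if $\nu\ge1$.

**Step 4: there is no logarithmic pole.** In the weight-zero part of the integrand, each coefficient is evaluated at $\theta_v=\theta$. It is expanded only in those $Y^j$ with $a_j=0$. By (8), this part is killed by
$$\sum_{e\in S}2t_e\frac{\partial}{\partial(dt_e)}+\sum_{v,j}a_jY_v^j\frac{\partial}{\partial\Psi_v^j}.$$
The second sum contributes zero to the Berezin integral. The first sum is contraction with $\rho\partial_\rho$. So the total coefficient of $d\rho/\rho$ in weight zero vanishes.

There is thus no pole at interior points of $F_S$. Lemma 6 completes the proof. ∎

*Remark.* The proof allows any flat coefficient bundle $B$ with a nondegenerate pairing, and any smooth multilinear vertex tensors on it. It also allows derivatives $\partial_j$ with $a_j=0$ at the vertices, since they preserve weight and commute with (8). In the complex case these are the holomorphic derivatives, so the vertices of [WY2] are covered.

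## 4. Parallel metrics

Choose an $h$-unitary connection $\nabla$ on $V$ and any connection on $B$. Let $v_c$ be a unitary frame of $V$, with dual frame $\theta^c$ and contractions $\iota_c$. For sections $u,v$ of $V$, put
$$\mathrm{Tor}(u,v)=\nabla_uv-\nabla_vu-[u,v],\qquad\mathsf T=\tfrac12\sum\theta^c\theta^{c'}\iota\big(\mathrm{Tor}(v_c,v_{c'})\big).$$
Cartan's formula and its adjoint give
$$\begin{aligned}Q&=\sum\theta^c\nabla_{v_c}+\mathsf T+\sum\theta^cb_c+b_0,\\ Q^\dagger&=-\sum\iota_c\nabla_{\bar v_c}+\mathsf T^*+\sum\iota_cb'_c+b'_0.\end{aligned}\tag{9}$$
The coefficients $b$ and $b'$ are local sections of $\mathrm{End}\,B$.

**Proof of (a)⇒(b)⇒(c)⇒(d).** Write $A=1+i\pi$. Under (a), $\pi$ is real, skew and parallel. The eigenvalues $\lambda^2$ of $-\pi^2$ are constant, with $0\le\lambda\le1$. By the local de Rham theorem, the eigenspaces split $M$ locally as a Riemannian product. A factor with $\lambda>0$ is Kähler, with complex structure $\pi/\lambda$.

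On the factor with $\lambda=0$, use real coordinates of weight $1$. On each other factor, use coordinates $z$ and $\bar z$, of weights $1-\lambda$ and $1+\lambda$. This is a weighted chart, and $A\partial_j=a_j\partial_j$. Hence
$$\sum v_c\otimes\bar v_c=\sum a_jg^{jk}\,\partial_j\otimes\partial_k.$$

The Levi-Civita connection preserves $V$ and $h(u,v)=g(A^{-1}u,\bar v)$. Use it in (9), so that $\mathsf T=0$. On $\Lambda V^*$ it is
$$\nabla_k=\partial_k-\sum\Gamma^p_{kl}\theta^l\iota_p.$$
On a product of Riemannian and Kähler manifolds, $\Gamma^p_{kl}=0$ unless $a_p=a_k=a_l$. Thus $\nabla_k$ has weight $-a_k$, and $Q^\dagger$ is admissible.

Proposition 8 gives (b). Compactness gives (c), and (d) is a special case of (c). ∎

**Proof of Corollary 2.** We check that Costello's three operations on graphs extend smoothly.

*Disjoint union.* The compactification for a disjoint union is the product of the compactifications.

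*Gluing.* Every circuit created by gluing contains a path between two outgoing vertices of the first graph, so it has positive length. Near the image of the gluing map, only the blocks of the two original graphs are blown up. The map therefore extends smoothly.

*Contraction.* Let $e$ be an internal non-loop edge. If $S$ is a block of $\gamma/e$, then $S$ or $S\cup\{e\}$ is a block of $\gamma$. In the second case, the $e$-coordinate of $\Delta^{S\cup\{e\}}$ vanishes on $F_{\{e\}}$. In either case, the point of $\Delta^S$ depends smoothly on the point of $F_{\{e\}}$.

We obtain a map $F_{\{e\}}\to\widehat{\mathrm{Met}}(\gamma/e)$, locally monomial in the coordinates $\tau_j$. Only points on cyclic faces map to cyclic faces. So the square-root coordinates also pull back smoothly.

Now take smooth chains with Costello's determinant coefficients, modulo graph isomorphisms and these contraction maps. They form a symmetric monoidal category under gluing and disjoint union. The chain-map, contraction, gluing and disjoint-union identities of [C, §4] hold on dense subsets, and hence everywhere by (b). Integration therefore defines the extended functor.

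By [C, §6], each coefficient of the logarithm of the cut-off partition function is a finite sum of amplitudes restricted to $t_e\ge\varepsilon$. The last assertion follows from (c) and dominated convergence. ∎

## 5. Non-Kähler metrics

**Proof of Theorem 3.** In (9), use the conjugate Chern connection on $V=T^{0,1}M$. It satisfies $\nabla_{\partial_z}\partial_{\bar z}=0$. In holomorphic coordinates, $G_1=Q^\dagger-\mathsf T^*$ therefore has the form
$$-2\sum g^{\bar jk}\iota_{\bar j}\partial_{z^k}+\sum\iota_{\bar j}b_j+b_0,\qquad b_j,b_0\in\mathrm{End}\,B.\tag{10}$$
Every such operator is admissible, with weight $0$ for $z$ and weight $2$ for $\bar z$.

Consider the graded transpose for the pairing $\mathrm{Tr}(ab)$. It sends $\iota$ to $-\iota$, sends $\partial$ to $-\partial$ modulo $\mathrm{End}\,B$, and preserves $\mathrm{End}\,B$. So it preserves the form (10). Hence
$$G=\tfrac12(G_1+G_1^{\,\mathrm t})$$
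is admissible and symmetric. It differs from $Q^\dagger$ by an operator of order zero.

Choose a smooth function $\chi$ equal to $1$ for $t\le1$ and to $0$ for $t\ge2$. For $\sigma\in[0,1]$, put
$$G_{t,\sigma}=Q^\dagger+\sigma\chi(t)(G-Q^\dagger),\qquad\mathbb P=\exp\big(-[Q+d_{t,\sigma},\,tG_{t,\sigma}]\big),$$
where $d_{t,\sigma}$ is the de Rham differential in the parameters. The bracket is $t$ times a Laplace-type operator, plus first-order terms with nilpotent form coefficients. So the exponential is defined by the heat equation.

The operator $\mathbb P$ has three properties:

* it commutes with $Q+d_{t,\sigma}$;
* it is symmetric for the trace pairing, because $G_{t,\sigma}$ is symmetric and $Q$ is skew;
* it pulls back to the identity at $t=0$.

By Lemma 6, with $\sigma$ as a parameter, its graph forms are smooth on $\mathrm{Met}(\gamma)\times[0,1]$. As in [C, §4], the three properties give, respectively, the chain-map identity, the determinant twist and compatibility with edge contraction.

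At $\sigma=0$ we recover $K$. Define $P'$ and $K'$ by setting $\sigma=1$. Integration over $\sigma$ is a chain homotopy between $K$ and $K'$. Finally, $P'_t=\exp(-t[Q,G]-dt\,G)$ for $t\le1$, and $P'_t=P_t$ for $t\ge2$. So Proposition 8 applies. ∎

## 6. Boundary values

**Proof of Theorem 4.** The pull-back to the interior of $F_S$ is the weight-zero term in Proposition 8. Use product coordinates, with weights $1,0,2$ for $x,z,\bar z$.

By (9), $G_0=G^{\rm top}+G^{\rm hol}$. The term $G^{\rm hol}$ contains no leafwise $\xi$ or $\eta$. With leaf indices throughout,
$$G^{\rm top}=-\langle\eta,\tilde\xi\rangle,\qquad\tilde\xi_k=\xi_k-\sum\Gamma^p_{kl}\theta^l\eta_p.$$
Thus $\tilde\xi$ is the covariant $D$-derivative of $\eta$. Its own covariant derivative is $R\eta$, where $R$ is the curvature 2-form of the leaves.

Both $G^{\rm top}$ and $D(tG^{\rm top})$ are graded central for the product (7). Hence
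$$p_0=\exp\big(D\langle\eta,t\tilde\xi\rangle\big)\,p_0^{\rm hol},$$
where $p_0^{\rm hol}$ contains no leafwise $\xi$ or $\eta$.

In weight zero, no coefficient is Taylor expanded along the leaves. So the integral over the leaf components of $Y$ and $\Psi$ factors out. Call this factor $\mathcal E_S$. It is a form in the lengths and along the leaves, and it suffices to show that it vanishes.

Write each leafwise kernel as a Fourier integral in $(\xi_e,\eta_e)$. Integration over $Y$ and $\Psi$ imposes conservation at the vertices. This restricts $(\xi_e)$ and $(\eta_e)$ to $H_1(S)$ tensored with the leaf cotangent space.

Let $L$ be the $\ell\times\ell$ matrix of the quadratic form $c\mapsto\sum t_ec_e^2$ on $H_1(S)$. Up to a constant,
$$\mathcal E_S=\int d\xi\,d\eta\ \exp\big(\langle\tilde\xi,L\tilde\xi\rangle-\langle\eta,dL\,\tilde\xi\rangle-\langle\eta,LR\eta\rangle\big).$$
Make the nilpotent shift from $\xi$ to $\tilde\xi$. Then pass to frames orthonormal for $g$ and $L$; the even and odd Jacobians cancel. Put $\varpi=L^{-1/2}\,dL\,L^{-1/2}$. Completing the square in $\tilde\xi$ leaves the exponent $-\langle\eta,(R-\tfrac14\varpi^2)\eta\rangle$. Therefore
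$$\mathcal E_S=\mathrm{const}\cdot\mathrm{Pf}\,(R\otimes1+1\otimes C),\qquad C=-\tfrac14\varpi^2.\tag{11}$$
A Pfaffian of odd size is understood to be zero.

Since $\varpi$ is a matrix of 1-forms, cyclicity of the trace gives $\mathrm{tr}\,C^k=0$ for all $k\ge1$. As a polynomial in the skew matrix $C$, the Pfaffian in (11) transforms under $O(\ell)$ by $\det^m$. Recall that the $O(\ell)$-invariant polynomials are generated by the traces of powers. Those transforming by $\det$ are their multiples by $\mathrm{Pf}\,C$.

Suppose $m$ is even. Then (11) equals its value at $C=0$, which is a multiple of $\mathrm{Pf}(R)^\ell$. This has leafwise degree $m\ell$, so it vanishes for $\ell\ge2$. For $\ell=1$ it is a multiple of the Euler form.

Suppose $m$ is odd, so $m\ge3$. Then (11) vanishes unless $\ell$ is even. For even $\ell$, it is $\mathrm{Pf}\,C$ times a polynomial of degree $(m-1)\ell/2$ in $R$. Its leafwise degree is $(m-1)\ell\ge2(m-1)>m$, so it vanishes.

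Finally, (1) is Stokes' theorem on the compactification. The only faces left are $t_e=\infty$ and the non-cyclic faces $F_{\{e\}}$. ∎

The exceptional case does occur. For the de Rham complex, a single loop gives the Gauss–Bonnet density.

## 7. Necessity

The *$k$-wheel* is a circuit with $k$ edges and $k$ legs, all on the same side. Up to sign, the coefficient of its top-degree form is
$$w(t_1,\dots,t_k)=\mathrm{Str}\big(f_1Q^\dagger e^{-t_1H}\cdots f_kQ^\dagger e^{-t_kH}\big),$$
where the homogeneous inputs act by left multiplication.

**Lemma 9.** *For any Calabi–Yau elliptic space, if this amplitude converges absolutely, then $w(0,\dots,0,t)=o(t^{-k})$ as $t\to0$.*

*Proof.* The only cyclic block is the whole circuit. By Lemma 6, $w(\rho^2u)$ has a Laurent expansion $\sum\rho^iw_i(u)$, with coefficients smooth on the closed simplex. The measure is a constant times $\rho^{2k-1}d\rho\,du$. Absolute convergence therefore forces $w_i=0$ for $i\le-2k$. Now evaluate at a vertex of the simplex. ∎

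**Proof of (d)⇒(a).** Assume that $m\le2$ and that $W$ has nonzero superrank. If $r\le1$, then $M$ is a point, a circle or a Riemann surface, and (a) is automatic. So let $r\ge2$.

**Step 1: the connection of $H$.** The operator $H$ is of Laplace type. So there is a unique connection $\nabla$ on $\Lambda V^*\otimes B$ for which $H$ is the Bochner Laplacian plus an endomorphism [BGV, §2.1]. It is determined by
$$[H,f]=-2\nabla_{\mathrm{grad}f}+\Delta_gf.$$
On the other hand,
$$[H,f]=\big[df|_V\wedge\,,\,Q^\dagger\big]-\big[Q,\iota(\beta^*\mathrm{grad}f)\big].$$
Substitute (9). We find that $\nabla$ differs from the connection used there only by terms of the types $\theta\iota\otimes1$ and $1\otimes\mathrm{End}\,B$. So $\nabla$ is induced by connections on $V$ and on $B$.

For real $f$, the operator $[H,f]$ is skew-adjoint. This forces the $\theta\iota$ terms to be skew-Hermitian, so the connection on $V$ is unitary. From now on, use this connection in (9).

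Differentiate $\beta$ using $\nabla$ on $V$ and the Levi-Civita connection on $T_{\mathbb C}M$. The second-order symbol of the identity $[H,Q]=0$ gives
$$g\big((\nabla_X\beta)v,X\big)=0.\tag{12}$$

**Step 2: convergence kills the torsion.** Take the wheel with $k=r-1$. Let $f_1=\alpha\otimes\mathrm{id}_W$, with $\alpha\in\Gamma(\Lambda^{r-1}V^*)$. Let $f_2,\dots,f_k$ be complex scalar functions, and put $c_i=[Q^\dagger,f_i]$. Since $\beta^*$ is onto, the $c_i$ can be arbitrary contractions at any given point.

The identity $(Q^\dagger)^2=0$ gives
$$w(0,\dots,0,t)=\mathrm{Str}\big(\alpha\,c_2\cdots c_k\,Q^\dagger e^{-tH}\big).$$

The leading term of the heat kernel is the Gaussian, times $\nabla$-parallel transport, times a scalar of the form $1+O(\mathrm{dist}^2)$ [BGV, §2.5]. Its covariant derivative vanishes on the diagonal. So the kernel of $Q^\dagger e^{-tH}$ on the diagonal is
$$(4\pi t)^{-d/2}\Big(\mathsf T^*+\sum\iota_cb'_c+b'_0+O(t)\Big).$$

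The supertrace on $\Lambda V^*$ vanishes on all normally ordered monomials except $\theta^1\cdots\theta^r\iota_1\cdots\iota_r$. Of the displayed leading terms, only $\mathsf T^*$ supplies enough contractions. Hence
$$w(0,\dots,0,t)=\frac{(\mathrm{sdim}\,W)^2}{(4\pi t)^{d/2}}\int_M\mathrm{str}\big(\alpha\,c_2\cdots c_k\,\mathsf T^*\big)\,d\mathrm{vol}_g+O(t^{1-d/2}).$$

The hypothesis $m\le2$ says exactly that $k\le d/2$. By Lemma 9, the integral vanishes. Since $\alpha$ is arbitrary, the integrand vanishes pointwise.

The operator $\mathsf T^*$ is a sum of monomials $\theta\iota\iota$. Choose $\alpha$ and the $r-2$ contractions complementary to any one of these monomials. This isolates its coefficient. Therefore $\mathsf T=0$, which means
$$(\nabla_u\beta)v=(\nabla_v\beta)u\qquad(u,v\in V).\tag{13}$$

**Step 3: rigidity.** Define a complex trilinear form on $T_{\mathbb C}M$ by
$$\Xi(X,U,Y)=g\big((\nabla_X\beta)\beta^*U,Y\big).$$
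By (12), (13) and the definition, it has these properties:

1. $\Xi$ is skew in $X$ and $Y$.
2. $\Xi(AX,U,Y)=\Xi(AU,X,Y)$.
3. $\Xi(X,U,Y)=0$ if $AU=0$.

The conjugate form $\overline\Xi$ has the same properties, with $\overline A=2-A$ in place of $A$.

Differentiating $|\beta^*U|_h^2=|U|_g^2$ gives $\mathrm{Re}\,\Xi(X,U,U)=0$ for real $X$ and $U$. Together with property 1, this shows that $\Xi+\overline\Xi$ is alternating.

Let $e_1,e_2,e_3$ be any eigenvectors of $A$, with eigenvalues $a_1,a_2,a_3$, and put $a_i'=2-a_i$. With indices modulo 3, put
$$x_i=\Xi(e_{i-1},e_i,e_{i+1}),\qquad x_i'=\overline\Xi(e_{i-1},e_i,e_{i+1}).$$
Then $x_i+x_i'=c$ is independent of $i$. For $i\ne j$, properties 1 and 2 give
$$a_ix_j+a_jx_i=0,\qquad a_i'x_j'+a_j'x_i'=0.$$
By property 3, $x_i=0$ if $a_i=0$, and $x_i'=0$ if $a_i'=0$. There are three cases.

* All $a_i$ are positive. The three numbers $x_i/a_i$ have pairwise sums zero, so all $x_i=0$.
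* Some $a_i$ is zero and all $a_j'$ are positive. The same argument gives $x'_j=0$ for all $j$. So every $x_j$ equals $c$, and $c=x_i=0$.
* After relabelling, $a_1=0$ and $a_2'=0$. Then $x_1=x_2'=0$ and $x_2=x_1'=c$. The equations give $2x_3=-a_3c$ and $2x_3'=-a_3'c$. Adding them gives $2c=-2c$. So $c=0$, and all $x_i=0$.

Hence $\Xi=0$. Since $\beta^*$ is onto, $\nabla\beta=0$. Both connections are unitary, so $A=\beta\beta^*$ is parallel. This completes the proof of Theorem 1. ∎

## 8. The Yang–Mills and $G_2$ examples

**Proof of Proposition 5.** Use the 2-wheel, with both inputs equal to a nonzero real scalar 1-form $\alpha$. Let $\varepsilon_\xi$ denote left multiplication by a real covector $\xi$. The principal symbol of $Q$ is $i\varepsilon_\xi$.

By §2.2, the coefficient of $t^{-d/2-1}$ in $w(0,t)$ is a nonzero constant times
$$\int_{T^*M}\mathrm{str}\big((\varepsilon_\alpha\varepsilon_\xi^*)^2e^{-\varepsilon_\xi\varepsilon_\xi^*-\varepsilon_\xi^*\varepsilon_\xi}\big).\tag{14}$$

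The coefficient bundle contributes a positive factor, so we omit it. The symbol complexes of [C, §3] are then as follows.

* For $G_2$, the complex is $\mathbb R\to\mathbb R^7\to\mathbb R^7\to\mathbb R$, in degrees $0$ to $3$. Up to constants, the maps are multiplication by $\xi$, the cross product with $\xi$, and the inner product with $\xi$.
* For Yang–Mills, it is the direct sum of $\Lambda^0\to\Lambda^1\to\Lambda^2_+$, in degrees $0$ to $2$, and its transpose, in degrees $1$ to $3$. Identify $\Lambda^1=\mathbb H$ and $\Lambda^2_+=\mathrm{Im}\,\mathbb H$. The second map is then a multiple of $v\mapsto\mathrm{Im}(\bar\xi v)$.

Each arrow is a nonzero constant times a map $U(\xi)$ that is a partial isometry for $|\xi|=1$. An arrow leaving degree $j$ contributes to (14) a positive multiple of $(-1)^{j+1}\mu\int_M|\alpha|^2$. Here, for an orthonormal basis $e_i$,
$$\mu=\sum_i\mathrm{tr}\Big(\big(U(e_1)U(e_i)^*\big)^2\Big).$$
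This number is unchanged by transposing $U$.

For the arrows leaving degrees $0$ and $2$, we have $\mu=\sum_i\langle e_1,e_i\rangle^2=1$.

For the Yang–Mills arrows leaving degree $1$, take $e_1=1\in\mathbb H$. The term $i=1$ equals $3$. Each other term is the trace of the square of $u\mapsto e_i\times u$ on $\mathbb R^3$, which is $-2$. So $\mu=-3$.

For the $G_2$ arrow leaving degree $1$, the term $i=1$ equals $6$. For $i\ne1$, the operator $U(e_1)U(e_i)^*$ has square zero on the span of $e_1,e_i,e_1\times e_i$. On the orthogonal 4-plane it is a product of two anticommuting complex structures, so its square is $-1$. Thus $\mu=6-24=-18$.

All contributions to (14) therefore have the same sign. Hence $w(0,t)\sim c\,t^{-d/2-1}$ with $c\ne0$. This is not $o(t^{-2})$, so by Lemma 9 the amplitude is not absolutely convergent. ∎
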